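\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Sing}{Sing}

\title[Log del Pezzo surfaces via elementary transformations]
{Log del Pezzo surfaces in large characteristic via elementary transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

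\begin{abstract}
Cascini, Tanaka and Witaszek proved that a log del Pezzo pair, in characteristic
large with respect to its coefficients, is globally $F$-regular or has a liftable
log resolution. We give a short proof which uses neither the boundedness of
$\epsilon$-klt del Pezzo surfaces nor any ACC theorem. An example shows that the
first alternative cannot be omitted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In positive characteristic there are two standard ways of recovering the vanishing
theorems of birational geometry. One is to split the Frobenius morphism, as in the
construction of threefold flips by Hacon and Xu \cite{HX15}. The other is to lift to
characteristic zero. For log Fano curves with fixed coefficients, the first is always
possible in large characteristic \cite{CGS16}. For surfaces it is not, even without a
boundary \cite{CTW18}. Cascini, Tanaka and Witaszek showed that one of the two methods
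is nevertheless available.

\medskip

We give a simpler proof of their theorem:

\begin{theorem}[{\cite[Theorem 1.1]{CTW17}}]\label{t_main}
For every finite set $I\subseteq(0,1)\cap\Q$ there is a positive integer $p(I)$ for
which the following holds.

Suppose that $(X,B)$ is a projective klt surface pair with coefficients in $I$, over an
algebraically closed field of characteristic $p>p(I)$, and that $-(K_X+B)$ is ample. Then
\begin{enumerate}
\item $(X,B)$ is globally $F$-regular, or
\item for some log resolution $\mu\colon V\to X$ of $(X,B)$, the pair
$(V,\Exc(\mu)\cup\mu_*^{-1}(\Supp B))$ lifts to characteristic zero over a smooth base
(see Definition~\ref{d_lift}).
\end{enumerate}
\end{theorem}

The proof in \cite{CTW17} distinguishes whether or not $(X,B)$ is $\epsilon$-klt. It
depends on Alexeev's boundedness theorem, extended over $\Spec\Z$, and on the ACC
theorems for log canonical thresholds, for minimal log discrepancies and for numerically
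trivial pairs. It also needs a bound on Cartier indices, obtained from the classification
of klt singularities, and theorems comparing klt and log canonical surface singularities
with $F$-singularities. We use none of these results. Apart from standard facts on surfaces
and on Frobenius splittings, we quote only the statement for $\PP^1$
(Theorem~\ref{t_line}), which is an input of \cite{CTW17} as well.

Later work has established (2) for special boundaries. For $B=0$ and $p>5$, it is due to
Lacini \cite{Lac} in Picard rank one and to Arvidsson, Bernasconi and Lacini \cite{ABL22}
in general. Kawakami \cite{Kaw22} treats the case $\kappa(X,K_X+\lceil B\rceil)\le0$, and
\cite{KTTWYY} contains a version for standard coefficients. For arbitrary $I$ we know of
no earlier proof besides that of \cite{CTW17}. Lifting results alone cannot provide one:

\begin{theorem}\label{t_example}
Over every algebraically closed field of positive characteristic, there is a log del Pezzo
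pair with all coefficients equal to $\frac13$ which does not satisfy (2) of
Theorem~\ref{t_main}.
\end{theorem}

The proof of Theorem~\ref{t_main} occupies Sections~\ref{s_lift}--\ref{s_proof}.
Theorem~\ref{t_example} is independent of it and is proved in Section~\ref{s_example}.

\subsection{Sketch of the proof}
Liftability survives arbitrary blow-ups, so there is no need to bound $X$. Let $S$ be the
minimal resolution of $X$, and let $D\subseteq S$ be the union of the exceptional curves and
the components of $B$. It suffices to transform $D$ birationally into a curve of bounded
degree on one of finitely many surfaces, together with any number of fibres of a ruling
(Proposition~\ref{p_lift}). Choose $r\ge3$ with $rI\subseteq\Z$. There are three steps.

\begin{enumerate}
\item[(I)] Contract the exceptional $(-2)$-curves and run an MMP. If it ends with a
Du Val del Pezzo surface, then the required model of $D$ is immediate. Otherwise $S$ has a
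ruling, with fibre $F$, such that $-K_S-\frac1rH$ is big, where $H$ is the horizontal
part of $D$.
\item[(II)] Put $d=H\cdot F$. On every Hirzebruch model of this ruling we have
$K+\frac2dH\equiv\kappa F$ for some $\kappa$, and we choose a model with $\kappa$ minimal.
If $\kappa$ is small, then this is the required model. If $\kappa$ is large, then
$-K_S-(2r+2)F$ is numerically equivalent to an effective divisor.
\item[(III)] In the last case, adjunction shows that $S$ has exactly one horizontal curve
of negative self-intersection, and that it is a very negative section. This allows us to
extend a Frobenius splitting from a rational curve to the surface
(Proposition~\ref{p_large}).
\end{enumerate}

The alternative in (II) and its use in (III) are what replace boundedness and ACC. The other
ingredients have precedents. Step (I) is taken from \cite{KTTWYY}, where it is attributed to
a suggestion of Koll\'ar. The models in (II) are a variant of Iitaka's $\sharp$-minimal models
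\cite{Iit99,CC10}. The noetherian induction in Section~\ref{s_lift} and the extension of
splittings in Section~\ref{s_split} follow the methods of \cite{CTW17} and \cite{HX15}.
Lemma~\ref{l_moves}(b) is \cite[Proposition 2.9]{ABL22}. For standard coefficients and $p>5$,
Corollary~\ref{c_alpha} is due to Liu and Pande \cite{LP26}. We include proofs of all of these
in the form that we need.

\section{Preliminaries}

The ground field $k$ is algebraically closed of characteristic $p>0$. Surfaces are normal and
projective, curves are irreducible, and divisors have rational coefficients. We follow
\cite{KM98} for singularities of pairs. A \emph{log del Pezzo pair} is a klt surface pair
$(X,B)$ with $B\ge0$ and $-(K_X+B)$ ample. In this case $X$ is $\Q$-factorial and rational
\cite{Tan14,Tan15}.

We write $D\succeq D'$ if $D-D'$ is numerically equivalent to an effective divisor. This
relation, nefness and ampleness are all preserved by push-forward along birational morphisms of
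$\Q$-factorial surfaces.

A \emph{ruling} is a morphism from a surface to $\PP^1$ whose general fibre $F$ is isomorphic
to $\PP^1$. The fibre over $t$ is denoted by $F_t$. The Hirzebruch surface with a section of
self-intersection $-n$ is denoted by $\Sigma_n$. On a smooth surface with a ruling, an integral
divisor of degree zero on $F$ is linearly equivalent to a vertical one. By Zariski's lemma, a
proper subset of the components of a fibre is negative definite, and a vertical divisor of degree
zero on all vertical curves is a rational combination of fibres.

\subsection{Contractions and adjunction}\label{ss_adj}
We use the MMP for $\Q$-factorial surfaces \cite[Theorems 1.1 and 3.21]{Tan14}. In particular,
a curve $E$ with $E^2<0$ and $(K+E)\cdot E<0$ can be contracted, and the result is a
$\Q$-factorial surface.

\begin{lemma}\label{l_contract}
Let $W$ be a $\Q$-factorial surface and let $\Gamma\ge0$ be such that $-(K_W+\Gamma)$ is nef.
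Then any negative definite set of curves with coefficients less than one in $\Gamma$ can be
contracted onto a $\Q$-factorial surface.
\end{lemma}

\begin{proof}
A curve $E$ of the set satisfies $(K_W+E)\cdot E<(K_W+\Gamma)\cdot E\le0$, so it can be
contracted. The hypotheses pass to the images of $\Gamma$ and of the remaining curves.
\end{proof}

For a positive integer $r$, put
\[
\Phi_r:=\Big\{1-\frac{j}{rm}\ \Big|\ j,m\in\Z_{>0},\ j\le r\Big\}.
\]
Let $C$ be a curve on a $\Q$-factorial surface $Z$. We need two standard properties of the
different \cite[3.36, 3.45 and 4.5]{Kol13}.
\begin{enumerate}
\item[(A1)] The different is effective, so $(K_Z+C)\cdot C\ge-2$.
\item[(A2)] If $(Z,C+B)$ is plt, $B\ge 0$ and $rB$ is integral, then $C$ is smooth and the
coefficients of $\Diff_C(B)$ lie in $\Phi_r$.
\end{enumerate}

\subsection{Global $F$-regularity}
Let $\Fr$ be the Frobenius morphism. A pair $(W,\Gamma)$ is \emph{globally $F$-regular} if, for
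every effective integral divisor $A$, the map
\begin{equation}\label{e_split}
\cO_W\to\Fr^e_*\cO_W(\lceil(p^e-1)\Gamma\rceil+A)
\end{equation}
splits for some $e>0$. We use the following basic properties; see
\cite[Proposition 3.8, Theorem 3.9 and Corollary 6.1]{SS10} for the first two.
\begin{enumerate}
\item[(F1)] If $(W,\Gamma)$ is globally $F$-regular, then \eqref{e_split} with $A=0$ splits for
all sufficiently divisible $e$. Moreover, given $D\ge0$, there is $\epsilon>0$ such that
$(W,\Gamma')$ is globally $F$-regular whenever $0\le\Gamma'\le\Gamma+\epsilon D$.
\item[(F2)] Let $W$ be smooth and $\lfloor\Gamma\rfloor=0$. Let $A$ be a reduced divisor such
that $W\setminus A$ is affine and $\Supp\Gamma$ is smooth outside $A$. If \eqref{e_split} splits
for this $A$ and some $e$, then $(W,\Gamma)$ is globally $F$-regular.
\item[(F3)] If $\mu\colon W\to X$ is a birational morphism of surfaces and $(W,\Gamma)$ is
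globally $F$-regular, then so is $(X,\mu_*\Gamma)$. Indeed, splittings extend across the finite
set $\mu(\Exc(\mu))$.
\end{enumerate}

\begin{theorem}[{\cite[Corollary 4.1]{CGS16}}]\label{t_line}
For every $r$ there is an integer $p_1(r)$ such that, in characteristic $p>p_1(r)$, every pair
$(\PP^1,\Gamma)$ with $\deg\Gamma<2$ and coefficients in $\Phi_r$ is globally $F$-regular.
\end{theorem}

\subsection{Liftability}

\begin{definition}[\cite{CTW17}]\label{d_lift}
Let $V$ be a smooth surface and $D=\sum D_i$ a reduced simple normal crossing (snc) divisor.
The pair $(V,D)$ \emph{lifts to characteristic zero over a smooth base} if $V$ and the $D_i$
arise by a base change $\Spec k\to T$ from the following data:
\begin{itemize}
\item smooth separated morphisms $\mathcal V\to T\to\Spec\Z$, and
\item effective Cartier divisors $\mathcal D_i\subseteq\mathcal V$ such that every intersection
$\bigcap_{i\in J}\mathcal D_i$ is smooth over $T$.
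\end{itemize}
We call $(V,D)$ \emph{liftable} if moreover $\mathcal V\to T$ can be chosen projective.
\end{definition}

\section{Liftability to characteristic zero}\label{s_lift}

In this section we show that (2) of Theorem~\ref{t_main} holds as soon as $(X,B)$ has a
birational model of bounded degree, up to fibres of a ruling (Proposition~\ref{p_lift}).

\begin{lemma}\label{l_moves}
If $(V,D)$ is liftable, then so are the following pairs:
\begin{enumerate}
\item[(a)] $(V,D')$, where $D'$ is a union of components of $D$;
\item[(b)] $(V',\pi^{-1}(D)\cup\Exc(\pi))$, where $\pi\colon V'\to V$ is the blow-up of a
point $x$;
\item[(c)] $(V,D+F)$, where $F\simeq\PP^1$, $F^2=0$, and $D+F$ is reduced and snc.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is clear. For (b), intersect those $\mathcal D_i$ for which $x\in D_i$ (taking
$\mathcal V$ if there are none) and remove the other $\mathcal D_j$. The resulting scheme $T'$ is
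smooth over $T$, and $x$ is a $k$-point of it. The tautological section of
$\mathcal V\times_TT'\to T'$ is contained in the former divisors and disjoint from the latter.
Blowing it up gives the required family.

For (c), we have $H^1(F,N_{F/V})=0$, so the Hilbert scheme of $\mathcal V/T$ is smooth over $T$
at $[F]$ \cite[Section I.2]{Kol96}. Base change to a neighbourhood of $[F]$ and add the universal
curve to the $\mathcal D_i$. By properness and the Jacobian criterion, the new intersections are
smooth over a small enough neighbourhood.
\end{proof}

From now on, $R$ denotes $\PP^2$ or some $\Sigma_n$. This surface and its line bundles are defined
over $\Z$, and their spaces of sections have monomial bases independent of the field.

\begin{lemma}\label{l_spread}
Fix $R$ and a line bundle $\mathcal L$ on it. If $p$ is large in terms of $(R,\mathcal L)$, then
every reduced $H\in|\mathcal L|$ over $k$ has a log resolution $\pi\colon V\to R$ which is an
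isomorphism outside $\Sing H$ and for which $(V,\pi^{-1}(H))$ is liftable.
\end{lemma}

\begin{proof}
The geometrically reduced members of $|\mathcal L|$ are parametrised by an open subscheme of a
projective space over $\Z$. By noetherian induction, it suffices to show that each integral closed
subscheme $U$ of this parameter space has a dense open subset whose $k$-points satisfy the
assertion for large $p$. If $U$ lies over a single prime, we exclude that prime.

Otherwise, resolve the geometric generic member of $U$ by blowing up points above its singular
locus. This resolution is defined over a finite extension of the function field of $U$, so it
spreads out to a simultaneous log resolution of the same kind over an integral affine scheme $T$,
dominant and of finite type over $U$. The function field of $T$ has characteristic zero, so after
shrinking $T$ is smooth over $\Z$. The image of $T$ contains a dense open subset of $U$, and every
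$k$-point of this subset lifts to $T$ since $k$ is algebraically closed.
\end{proof}

\begin{proposition}\label{p_lift}
Fix $R$ and a line bundle $\mathcal L$ on it. There is an integer $p_2(R,\mathcal L)$ such that the
following holds for $p>p_2(R,\mathcal L)$.

Let $(X,B)$ be a surface pair, $\psi\colon R\dashrightarrow X$ a birational map, and
$H\in|\mathcal L|$ a reduced divisor. Assume that every curve which $\psi$ contracts, or maps onto
a component of $B$, is either a component of $H$ or, when $R=\Sigma_n$, a fibre of the ruling. Then
$(X,B)$ satisfies (2) of Theorem~\ref{t_main}.
\end{proposition}

\begin{proof}
We may modify $H$, provided that the assumption persists and the class of $H$ stays in a finite set
determined by $\mathcal L$. If $R=\Sigma_n$, we first delete all fibres from $H$. The derivative
along the fibres of an equation of $H$ is a section of $\cO_H(K_R+H+2F)$. For $p>H\cdot F$, each
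component of $H$ is separable over $\PP^1$, so this section vanishes on no component. Hence at most
$(K_R+H+2F)\cdot H$ fibres fail to be transversal to $H$, and we add these to $H$. Now every fibre
not contained in $H$ avoids $\Sing H$ and meets $H$ transversally.

Take the liftable pair given by Lemma~\ref{l_spread}. Using Lemma~\ref{l_moves}(c), add the finitely
many remaining fibres which $\psi$ contracts or maps into $\Supp B$. Using Lemma~\ref{l_moves}(b),
blow up until the map to $X$ becomes a morphism $\mu\colon V\to X$. The divisor of the resulting
liftable pair contains all curves exceptional over $R$. By the assumption, it therefore contains
$\Exc(\mu)\cup\mu_*^{-1}(\Supp B)$, and Lemma~\ref{l_moves}(a) concludes the proof.
\end{proof}

\section{The globally $F$-regular case}\label{s_split}

Throughout this section, $(X,B)$ is a log del Pezzo pair, $rB$ is integral, and
$p>\max\{r,p_1(r)\}$. Our aim is the numerical criterion for global $F$-regularity in
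Proposition~\ref{p_large}. Frobenius enters only through the next lemma.

\begin{lemma}\label{l_extend}
Let $\mu\colon W\to X$ be a resolution. Let $(W,C+\Omega)$ be a plt pair such that
$\lfloor C+\Omega\rfloor=C$ is a curve and $C+\Omega\ge\mu_*^{-1}B$. Put $M:=-(K_W+C+\Omega)$.
Assume that
\begin{enumerate}
\item[(a)] $M$ is ample, or
\item[(b)] $C$ is a section of a ruling of $W$, the horizontal part of $r\Omega$ is integral, and
$M\equiv cF$ with $c>0$.
\end{enumerate}
Then $(X,B)$ is globally $F$-regular.
\end{lemma}

\begin{proof}
\textbf{Step 1.} \emph{We decrease $\Omega$ so that Theorem~\ref{t_line} applies on $C$.}

Put $B':=\frac1r\lfloor r\Omega\rfloor$, so that $C+B'\ge\mu_*^{-1}B$. Take the Zariski decomposition
\[
-(K_W+C+B')=M+(\Omega-B')=P+N.
\]
Since $M$ is nef, $N\le\Omega-B'$. Thus $\Theta:=B'+N$ satisfies $\Theta\le\Omega$ and
\[
P=-(K_W+C+\Theta)=M+(\Omega-\Theta).
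\]
In particular $P\cdot C\ge M\cdot C>0$, so $C\simeq\PP^1$ and $\deg\Theta|_C<2$. Let $g\colon W\to Z$
contract $\Supp N$ (Lemma~\ref{l_contract}). As $P$ has degree zero on the contracted curves,
\[
K_W+C+\Theta=g^*(K_Z+g_*C+g_*B').
\]
Hence $(Z,g_*C+g_*B')$ is plt, with different $\Theta|_C$. By (A2) and Theorem~\ref{t_line}, the pair
$(C,\Theta|_C)$ is globally $F$-regular.

\medskip
\textbf{Step 2.} \emph{We perturb $\Theta$.}

Choose a reduced divisor $A$, not containing $C$, such that $W\setminus(C\cup A)$ is affine and
$\Supp\mu_*^{-1}B$ is smooth there. In case (a) take a suitable ample divisor. In case (b) take a
union of sufficiently many fibres, including the singular ones. We claim that there is
$\Theta'\ge\Theta$, with $C\not\subseteq\Supp\Theta'$ and $A\subseteq\Supp(\Theta'-\Theta)$, such that
\begin{itemize}
\item $\Theta'$ has coefficients in $\Z_{(p)}$,
\item $(C,\Theta'|_C)$ is globally $F$-regular, and
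\item $P':=-(K_W+C+\Theta')$ is ample in case (a), and numerically a positive multiple of $F$ in
case (b).
\end{itemize}
The second condition holds for small perturbations by (F1).

In case (a), the divisor $P-\epsilon(\Omega-\Theta)=(1-\epsilon)P+\epsilon M$ is ample for small
$\epsilon>0$. We obtain $\Theta'$ from $\Theta+\epsilon(\Omega-\Theta)$ by slightly raising the
coefficients along $A\cup\Supp\Omega$.

In case (b), write $\Theta=\Theta^h+\Theta^v$ for the horizontal and vertical parts. Since
$\Omega-B'$ is vertical, $r\Theta^h$ is integral and $P\cdot F=0$. Hence $r(K_W+C+\Theta^h)\sim Q$
for a vertical integral divisor $Q$. Being nef, $P$ has degree zero on every vertical curve. As
$\frac1rQ+\Theta^v\equiv-P$, Zariski's lemma gives
\[
\tfrac1rQ+\Theta^v=\sum\lambda_tF_t,\qquad\lambda_t\in\Q,
\]
where we let the finite sum include all the fibres in $A$. Choose small $\epsilon_t>0$ with
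$\lambda_t+\epsilon_t\in\Z_{(p)}$. Since $p\nmid r$, the divisor $\Theta':=\Theta+\sum\epsilon_tF_t$
is as claimed.

\medskip
\textbf{Step 3.} \emph{We extend a splitting from $C$ to $W$.}

Let $q=p^e$ with $e$ sufficiently divisible, and put $\mathcal M:=\cO_W((q-1)P')$. By duality for
$\Fr^e$, the sections of $\mathcal M$ are the maps $\Fr^e_*\cO_W((q-1)(C+\Theta'))\to\cO_W$, and those
of $\mathcal M|_C$ are the maps $\Fr^e_*\cO_C((q-1)\Theta'|_C)\to\cO_C$. The trace of Frobenius commutes
with the residue along $C$, so evaluation at $1$ gives a commutative diagram
\[
\begin{CD}
H^0(W,\mathcal M)@>>>H^0(C,\mathcal M|_C)\\
@VVV @VVV\\
H^0(W,\cO_W)@>\simeq>>H^0(C,\cO_C).
\end{CD}
\]
The right arrow is onto by (F1). The top arrow is onto in case (a) by Serre vanishing. It is onto in
case (b) because $C$ is a section and $\mathcal M$ is pulled back from $\PP^1$, numerical and linear
equivalence being the same on the rational surface $W$. So the left arrow is onto, that is,
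\[
\cO_W\to\Fr^e_*\cO_W((q-1)(C+\Theta'))
\]
splits. The divisor $C+\Theta'-\mu_*^{-1}B$ is effective and its support contains $C\cup A$. Hence, for
large $q$,
\[
(q-1)(C+\Theta')\ge\lceil(q-1)\mu_*^{-1}B\rceil+C+A.
\]
By (F2), $(W,\mu_*^{-1}B)$ is globally $F$-regular, and by (F3) so is $(X,B)$.
\end{proof}

\begin{corollary}\label{c_alpha}
If $(X,B+D)$ is not log canonical for some effective $D\equiv-(K_X+B)$, then $(X,B)$ is globally
$F$-regular.
\end{corollary}

\begin{proof}
We use the usual tie-breaking argument. Let $\mu\colon W\to X$ be a log resolution of $(X,B+D)$. Write
$K_W+B_W=\mu^*(K_X+B)$ and $L:=-(K_W+B_W)$. Pick a rational $\lambda\in(0,1)$ such that
$B_W+\lambda\mu^*D$ has a coefficient greater than one. By adding a small effective exceptional divisor
to $\lambda\mu^*D$, we obtain $G\ge\lambda\mu^*D$ with $L-G$ ample. After a small change of the nonzero
coefficients of $G$, there is a rational $s\in(0,1)$ such that $\Gamma:=B_W+sG$ has coefficient one along
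a single curve $C$, and all its other coefficients are less than one. Then:
\begin{itemize}
\item $-(K_W+\Gamma)=(1-s)L+s(L-G)$ is ample;
\item every divisor over $W$ other than $C$ has positive log discrepancy for $(W,\Gamma)$, as
$\Supp\Gamma$ is snc;
\item $\mu_*\Gamma\ge B$.
\end{itemize}
The negative part $\Gamma^-$ of $\Gamma$ is $\mu$-exceptional. If it is nonzero, it has a component $E$
with $\Gamma^-\cdot E<0$. Then $K_W\cdot E<(K_W+\Gamma)\cdot E<0$, so $E$ is a $(-1)$-curve. Its
contraction is $(K_W+\Gamma)$-negative, so it does not decrease log discrepancies, and it preserves the
three properties. After finitely many such contractions $\Gamma$ is effective, and
Lemma~\ref{l_extend}(a) applies.
\end{proof}

Let $f\colon S\to X$ be the minimal resolution, and write
\begin{equation}\label{e_crepant}
K_S+\Delta=f^*(K_X+B),\qquad L:=-(K_S+\Delta).
\end{equation}
The coefficients of $\Delta$ lie in $[0,1)$, and $L$ is nef and big.

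\begin{proposition}\label{p_large}
If $S$ has a ruling with $-K_S\succeq(2r+2)F$, then $(X,B)$ is globally $F$-regular.
\end{proposition}

\begin{proof}
Write $-K_S\equiv G+(2r+2)F$ with $G\ge0$. Let $S\to Z$ be any birational morphism over $\PP^1$ onto a
$\Q$-factorial surface, and denote push-forwards by a subscript. If $E\subseteq S$ is a horizontal curve
with coefficient $\gamma$ in $G$, then (A1) gives
\[
-2\le(K_Z+E_Z)\cdot E_Z\le(K_Z+G_Z)\cdot E_Z+(1-\gamma)E_Z^2.
\]
Since $(K_Z+G_Z)\cdot E_Z\le-(2r+2)$, we obtain
\begin{equation}\label{e_key}
(1-\gamma)E_Z^2\ge2r.
\end{equation}

Contract $S$ over $\PP^1$ onto some $\Sigma_n$, and let $C\subseteq S$ be the strict transform of a
section of self-intersection $-n$. By \eqref{e_key}, the coefficient of $C$ in $G$ exceeds one. As
$G\cdot F=2$, this coefficient is at most two, and every other horizontal curve has coefficient less than
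one. Applying \eqref{e_key} again, we find:
\begin{enumerate}
\item[(i)] $C_Z^2\le-2r$ for every $Z$ as above, including $Z=S$;
\item[(ii)] every horizontal curve $E\neq C$ on $S$ has $E^2>0$, so it is not $f$-exceptional.
\end{enumerate}

Write $\Delta=(1-a)C+\Delta'$ with $C\not\subseteq\Supp\Delta'$, and put $h:=\Delta'\cdot F$. By (ii), the
horizontal part of $r\Delta'$ is integral, so $h\in\frac1r\Z$. By (i),
\[
0\ge(K_S+\Delta)\cdot C\ge-2-aC^2\ge-2+2ra,
\]
so $a\le\frac1r$. Since $\ell:=L\cdot F=1+a-h$ is positive, it follows that $h\le1$.

The divisor $L-\ell C$ has degree zero on $F$. Hence we can write
\[
L\equiv\ell C+Q+cF,
\]
where $c\in\Q$ and $Q\ge0$ is a vertical divisor whose support contains no entire fibre. Let $S\to Z$
contract $\Supp Q$ (Lemma~\ref{l_contract}). Then $0\le L_Z\cdot C_Z=\ell C_Z^2+c$, so $c>0$ by (i).

Thus $D_t:=\ell C+Q+cF_t$ is effective for every $t\in\PP^1$. As $D_t\equiv L$, it is the pull-back of
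$f_*D_t\equiv-(K_X+B)$. By Corollary~\ref{c_alpha}, we may assume that $(S,\Delta+D_t)$ is log canonical
for every $t$. With $\Omega:=\Delta'+Q$, we have
\[
\Delta+D_t=(2-h)C+\Omega+cF_t.
\]
Therefore $h=1$, and $(S,C+\Omega)$ is log canonical with no log canonical centre contained in a fibre.
The horizontal coefficients of $\Omega$ are less than one, so this pair is plt and
$\lfloor C+\Omega\rfloor=C$. Finally, $C+\Omega\ge\Delta\ge f_*^{-1}B$ and $-(K_S+C+\Omega)\equiv cF$. We
conclude by Lemma~\ref{l_extend}(b).
\end{proof}

\section{Elementary transformations and proof of Theorem~\ref{t_main}}\label{s_proof}

It remains to show that Proposition~\ref{p_lift} or Proposition~\ref{p_large} always applies. The number
$\kappa$ in the next lemma decides between them.

\begin{lemma}\label{l_elementary}
Let $S$ be a smooth surface with a ruling. Let $H$ be a reduced divisor with horizontal components, and
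put $d:=H\cdot F$. Assume that $d\ge2$ and that $H$ is not a union of two sections. Then there are a
birational map $S\dashrightarrow R=\Sigma_n$ over $\PP^1$ and a number $\kappa\in\frac1d\Z$ such that
\[
K_R+\tfrac2dH_R\equiv\kappa F,\qquad\kappa\ge\tfrac n3-2,\qquad K_S+\tfrac2dH\succeq\kappa F,
\]
where $H_R$ is the strict transform of $H$.
\end{lemma}

\begin{proof}
Consider any birational map $S\dashrightarrow R=\Sigma_n$ over $\PP^1$, and let $\sigma\subseteq R$ be a
section with $\sigma^2=-n$. The divisor $K_R+\frac2dH_R$ has degree zero on $F$, so it is numerically
equivalent to $\kappa F$, where
\[
\kappa=(K_R+\tfrac2dH_R)\cdot\sigma=n-2+\tfrac2dH_R\cdot\sigma\in\tfrac1d\Z.
\]
If $\sigma$ is a component of $H_R$, then $d\ge3$. Hence $\frac2dH_R\cdot\sigma\ge-\frac23n$ in all cases,
and $\kappa\ge\frac n3-2$. In particular, we can choose the map so that $\kappa$ is minimal.

Let $x\in R$ be a point of multiplicity $m$ on $H_R$. Blowing up $x$ and contracting the strict transform
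of its fibre replaces $\kappa$ by $\kappa+1-\frac{2m}d$. By minimality, $m\le\frac d2$. Multiplicities of
strict transforms do not increase under blow-ups, so the same bound holds at infinitely near points. Hence
each blow-up adds a nonnegative multiple of its exceptional curve to the pull-back of $K+\frac2dH$. On a
smooth surface $V$ dominating both $R$ and $S$, we thus have $K_V+\frac2dH_V\succeq\kappa F$. Pushing
forward to $S$ gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_main}]
Fix an integer $r\ge3$ with $rI\subseteq\Z$, and assume that $p>\max\{r,p_1(r)\}$. We show that either
$(X,B)$ is globally $F$-regular, or the assumption of Proposition~\ref{p_lift} holds with $(R,\mathcal L)$
in a finite set depending only on $r$. We can then take for $p(I)$ the maximum of $r$, $p_1(r)$ and the
corresponding numbers $p_2(R,\mathcal L)$.

We keep the notation \eqref{e_crepant}. Write
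\[
D:=\Exc(f)\cup f_*^{-1}(\Supp B)=D_1+D_2,
\]
where $D_2$ is the sum of the $f$-exceptional $(-2)$-curves. An $f$-exceptional curve $E$ with
$E^2=-m\le-3$ and coefficient $b$ in $\Delta$ satisfies $0=(K_S+\Delta)\cdot E\ge m-2-bm$, so
$b\ge\frac13$. Therefore
\begin{equation}\label{e_D1}
-K_S\succeq\Delta\ge\tfrac1rD_1.
\end{equation}

Contract $D_2$ by Lemma~\ref{l_contract}. This contraction is crepant, so the resulting surface is
canonical. Run the MMP for its canonical divisor. Since $S$ is rational, we obtain a birational morphism
$S\to Y$ which contracts $D_2$, where $Y$ is a canonical surface with a Mori fibre space structure.

\medskip
\textbf{Case 1:} $-K_Y$ is ample.

The morphism $S\to Y$ factors through the minimal resolution $S'$ of $Y$, and $-K_{S'}$ is nef and big.
Hence $\rho(S')=10-K_{S'}^2\le9$, and $h^0(-K_{S'})\ge K_{S'}^2+1\ge2$ by Riemann--Roch. The components of
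$D_2$ which survive on $S'$ are exceptional over $Y$, so there are at most eight of them. Each has degree
zero on $K_{S'}$, so it is contained in a member of $|-K_{S'}|$ chosen through one of its points. Together
with \eqref{e_D1}, this gives $-(r+8)K_{S'}\succeq D_{S'}$, where $D_{S'}$ is the push-forward of $D$.

As $S'$ has no curves of self-intersection less than $-2$, it contracts onto some
$R\in\{\PP^2,\Sigma_0,\Sigma_2\}$. The push-forward $H$ of $D$ to $R$ satisfies $-(r+8)K_R\succeq H$. Its
class therefore lies in a finite set, and Proposition~\ref{p_lift} applies to $H$.

\medskip
\textbf{Case 2:} $Y$ is a Mori fibre space over a curve.

Then $S$ has a ruling for which $D_2$ is vertical. Let $H$ be the horizontal part of $D$ and put
$d:=H\cdot F$. By \eqref{e_D1}, we have $-K_S\succeq\frac1rH$ and $d\le r\Delta\cdot F<2r$. A birational
map $S\dashrightarrow R=\Sigma_n$ over $\PP^1$ is bijective on horizontal curves, so $H_R$ satisfies the
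assumption of Proposition~\ref{p_lift}. Only $n$ and the class of $H_R$ have to be bounded.

If $H$ is a union of at most two sections, choose a coordinate on the generic fibre in which they are
constant. Then $R=\Sigma_0$ and $H_R$ lies in one of three classes.

Otherwise, take $R=\Sigma_n$ and $\kappa$ as in Lemma~\ref{l_elementary}. If $\kappa<r(2r+2)$, then there
are finitely many possibilities for $d$, for $\kappa$, for $n\le3(\kappa+2)$, and for the class
$H_R\equiv\frac d2(\kappa F-K_R)$, as required.

Suppose finally that $\kappa\ge r(2r+2)$. With $\theta:=\frac d{2r}\in[\frac1r,1)$, we have
\[
-K_S\succeq\theta\cdot\tfrac2dH\succeq\theta(\kappa F-K_S).
\]
Hence $-K_S\succeq\frac{\theta\kappa}{1-\theta}F\succeq(2r+2)F$, and $(X,B)$ is globally $F$-regular by
Proposition~\ref{p_large}.
\end{proof}

\section{Example in every characteristic}\label{s_example}

The example comes from the identity $x_0^p-x_1^p=(x_0-x_1)^p$, the familiar failure of the polynomial
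$abc$ inequality in characteristic $p$.

\begin{proof}[Proof of Theorem~\ref{t_example}]
Let $X=\PP(1,1,p)$, with coordinates $x_0,x_1,y$, and let $B=\frac13(C_1+C_2+C_3)$, where
\[
C_1=\{y=0\},\qquad C_2=\{y=x_0^p\},\qquad C_3=\{y=x_1^p\}.
\]
These curves are smooth and avoid the singular point of $X$. Any two of them meet in exactly one point,
and no point lies on all three. Thus $B$ has multiplicity at most $\frac23$ everywhere and $(X,B)$ is klt.
The divisor $-(K_X+B)$ has weighted degree $(p+2)-p=2$, so it is ample.

Suppose that a log resolution $(V,D)$ lifts as in (2) of Theorem~\ref{t_main}. Since $T$ is smooth over
$\Z$, the morphism $\Spec k\to T$ extends to the Witt ring $W(k)$, which gives a formal lifting of $(V,D)$
over $W(k)$. As $H^2(V,\cO_V)=0$, an ample line bundle lifts, and the lifting is algebraisable by
Grothendieck's existence theorem. Let $(V',D')$ be its geometric generic fibre. The surface $V'$ is rational
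by semicontinuity and Castelnuovo's criterion. Moreover, $K_{V'}^2=K_V^2$, and $D'$ is an snc configuration
of smooth rational curves with the same weighted dual graph as $D$.

The morphism from $V$ to the minimal resolution $\Sigma_p$ of $X$ successively contracts $(-1)$-curves
belonging to $D$. Perform the corresponding contractions on $V'$. The result is a smooth rational surface
with $K^2=8$ and with a curve of self-intersection $-p$, so it is $\Sigma_p$ in characteristic zero. The
curves corresponding to the $C_i$ have self-intersection $p$ and avoid the negative section. Hence they have
equations $y=g_i(x_0,x_1)$, with $g_i$ a form of degree $p$.

The points where these curves meet can be read off from the dual graph. So again any two of them meet in
exactly one point, and no point lies on all three. This means that
\[
g_1-g_2=u^p,\qquad g_2-g_3=v^p,\qquad g_1-g_3=w^p
\]
for linear forms $u,v,w$, with $u$ and $v$ linearly independent. But in characteristic zero $u^p+v^p$ has
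$p$ distinct linear factors, so it cannot equal $w^p$.
\end{proof}

\end{document}
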